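\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\mathfrak n}
\newcommand{\mc}{\mathcal}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\ad}{\mathrm{ad}}

\title[Goh conditions in arbitrary corank]{Higher order Goh conditions for singular extremals of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove higher order Goh conditions for strictly singular length-minimizing curves of any corank. If the domain of the $n$th intrinsic differential has finite codimension, then either the curve is piecewise smooth or the conditions hold up to the optimal order $2\lceil n/2\rceil$. For $n\geq4$ the first alternative cannot be omitted, even in corank $1$. With no assumption on the domain, a minimizer that is not piecewise normal satisfies the conditions up to the first order at which the end-point map is one-sided on short arcs.
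\end{abstract}

\maketitle

\section{Introduction}

The hardest questions about sub-Riemannian geodesics concern the critical points of the end-point map. Necessary conditions for their minimality are well understood up to the second order, while the theory of higher order has so far been confined to corank $1$. In this paper we remove this restriction, we find the best order that can be reached, and we give a version of the theory that needs no assumption on the lower differentials.

Let $(M,\Delta,g)$ be a smooth sub-Riemannian manifold of dimension $m$, with an orthonormal frame $f_1,\dots,f_d$ satisfying H\"ormander's condition. We write $f_a=\sum a_if_i$ for $a\in\R^d$, $I=[0,1]$, and $X=L^2(I;\R^d)$. Given $q\in M$, the curve $\gamma_u$ with control $u\in X$ solves $\dot\gamma=f_{u(t)}(\gamma)$, $\gamma(0)=q$, and the end-point map is $F(u)=\gamma_u(1)$. Length-minimizing curves will always have constant speed, so that their controls minimize $J(u)=\frac12\|u\|^2$ for the given end-point.

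Fix such a curve $\gamma=\gamma_u$ and let $\bar q=F(u)$. Its \emph{corank} is the codimension of $\im(d_uF)$, and it has \emph{constant corank} if all its subarcs have the same corank. Let $P_t^1$ be the flow of $f_u$ from time $t$ to time $1$, and set $g_a^t=(P_t^1)_*f_a$, $g_i^t=(P_t^1)_*f_i$. The curve is \emph{normal} on an interval $K\subset I$ if
\begin{equation}\label{normal}
u_i(t)=\mu(g_i^t)\quad\text{for a.e. }t\in K,\quad i=1,\dots,d,
\end{equation}
where the functional $\mu$ evaluates a vector field at $\bar q$ and applies a fixed covector. A minimizer that is not normal on $I$ is \emph{strictly singular}. An \emph{adjoint curve} is a curve $\lambda(t)=(P_t^1)^*\lambda$ with $0\neq\lambda\in\im(d_uF)^\perp$. It satisfies the \emph{Goh conditions of order $n$} if
\begin{equation}\label{goh}
\langle\lambda(t),[f_{j_k},[\dots[f_{j_2},f_{j_1}]\dots]](\gamma(t))\rangle=0
\end{equation}
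for all $t\in I$, all $k\leq n$, and all $j_1,\dots,j_k\in\{1,\dots,d\}$.

Strictly singular minimizers exist \cite{Mon94,LS95} and need not be smooth \cite{CJ}. Extending the work of Goh \cite{Goh}, Agrachev and Sarychev \cite{AS96} proved that each of them has an adjoint curve satisfying \eqref{goh} with $n=2$. For later developments at the second order see \cite{Joz,Boa}. Partial conditions of the third order, in corank $1$, are due to Boarotto, Monti and Palmurella \cite{BMP}. Conditions with brackets of any length are known for impulsive problems \cite{AMR}, where the cost has a different nature.

The closest work to ours is by Boarotto, Monti and Socionovo \cite{BMS}. To recall their assumption, call \emph{variation of order $n$} a smooth curve $\e\mapsto w(\e)\in X$ with $w(0)=0$ and
\begin{equation}\label{var}
F(u+w(\e))=\bar q+\e^n\xi+O(\e^{n+1}).
\end{equation}
Its \emph{direction} is $w'(0)$ and its \emph{value} is $\xi\in T_{\bar q}M$, which may be zero. Fix a complement $E$ of $\ker(d_uF)$. The domain $\dom(\mc D_u^nF)$ of the $n$th intrinsic differential consists of the $(v_1,\dots,v_{n-1})\in X\times E^{n-2}$ such that $\sum\e^hv_h/h!$ is a variation of order $n$. It has \emph{finite codimension} if its first components $v_1$ include a linear space $W$ of finite codimension in $X$. Theorem 1.1 of \cite{BMS} states that, under this assumption, a strictly singular minimizer of corank $1$ annihilates the brackets of length $n$. The case of higher corank is left open there.

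It turns out that one class of curves has to be set apart. We call $\gamma$ \emph{quasi-normal} if $I$ has a finite partition such that \eqref{normal} holds on each piece, where now $\mu$ is any linear functional of a finite jet of the vector field at $\bar q$. Quasi-normal curves are piecewise smooth (Lemma \ref{smooth}). Our main result is the following.

\begin{theorem}\label{main}
Let $\gamma=\gamma_u$ be a strictly singular length-minimizing curve of any corank, and let $\dom(\mc D_u^nF)$, $n\geq3$, have finite codimension.
\begin{itemize}
\item[i)] Assume that $\gamma$ is not quasi-normal, or that it has constant corank and is not piecewise normal. Then some adjoint curve satisfies the Goh conditions of order $2\lceil n/2\rceil$.
\item[ii)] Assume that $n=3$, or that $W\not\subset u^\perp$. Then some adjoint curve satisfies the Goh conditions of order $n$.
\item[iii)] In all cases, every adjoint curve satisfies the Goh conditions of order $n-1$.
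\end{itemize}
\end{theorem}

Part i) applies to every minimizer that is not piecewise smooth. It also applies when the frame and $u$ are real analytic: then $t\mapsto g_i^t(\bar q)$ is analytic, so the corank is constant and no subarc is normal. For odd $n$ it gains one order over \cite{BMS}, already in corank $1$. Part ii) applies when the intrinsic differentials of orders $2,\dots,n-1$ vanish, since then $W=\ker(d_uF)$.

The additional assumptions in i) and ii) cannot simply be dropped. For each $n\geq4$ we construct a strictly singular minimizer of corank $1$ such that $\dom(\mc D_u^nF)$ has finite codimension and \eqref{goh} fails with $k=n$ (Theorem \ref{counter}). Thus \cite[Theorem 1.1]{BMS} needs a correction for $n\geq4$, which Theorem \ref{main} provides. A second example shows that the order $2\lceil n/2\rceil$ is optimal, and that ``some'' cannot be replaced with ``every'' (Theorem \ref{sharp}).

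In higher corank it is restrictive to ask for a \emph{linear} space of directions: for $n=3$, the directions form the zero set of a vector-valued quadratic form. Our second result allows a curved set.

\begin{theorem}\label{curved}
Let $\gamma=\gamma_u$ be length-minimizing and let $n\geq2$. Assume that every point of a nonempty $C^1$ submanifold $\mc M\subset X$ of finite codimension is the direction of a variation of order $n$. If $\mc M\not\subset u^\perp$, or if $\gamma$ is not quasi-normal, then some adjoint curve satisfies the Goh conditions of order $n$.
\end{theorem}

Finally, we drop every assumption on the domain. Here and below, $K$ denotes a compact subinterval of $I$ with nonempty interior, and $X_K$ is the space of controls vanishing outside $K$. Let $C_h(K)$ be the cone of the values of the variations of order $h$ \emph{on $K$}, that is, contained in $X_K$. We say that $K$ is \emph{one-sided of order $h$} if some covector is nonnegative and not identically zero on $C_h(K)$. Let $\nu=\nu(\gamma)$ be the least $h$ such that, for every finite set $T$, there is a one-sided interval of order $h$ in $I\setminus T$. If there is no such $h$, we set $\nu=\infty$.

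\begin{theorem}\label{free}
Let $\gamma$ be a length-minimizing curve that is not piecewise normal. Then $\nu$ is finite and even, and there are an adjoint curve $\lambda$ and a finite set $T\subset I$ such that:
\begin{itemize}
\item[i)] $\lambda$ satisfies the Goh conditions of order $\nu$;
\item[ii)] $\langle\lambda(1),\xi\rangle\geq0$ for all $\xi\in C_\nu(K)$ and all $K\subset I\setminus T$.
\end{itemize}
\end{theorem}

For $\nu=2$ these are the Goh conditions and the nonnegativity of the Hessian on subarcs, as in \cite{AS96,Joz}.

Section \ref{sec:var} collects elementary facts on variations. In Section \ref{sec:int} we split $I$ into finitely many intervals on which a certain family of iterated integrals has many regular points. No regularity of $u$ is needed for this. In Section \ref{sec:exp} we factor the Taylor polynomial of $F$ through these integrals. This leads, in Section \ref{sec:open}, to a non-minimality criterion that requires a single suitable variation, in any corank. The three theorems are proved in Sections \ref{sec:one} and \ref{sec:goh}. The gain of one order comes from the Borsuk--Ulam theorem. The examples are in Section \ref{sec:ex}.

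Several ideas have earlier sources. The sum of variations with disjoint supports is the basis of the high order maximum principle \cite{Kre77,BS}. Lifting to a free nilpotent group, and cancelling odd terms there by symmetry, is Sussmann's approach to local controllability \cite{Sus}. Concentrated controls with vanishing iterated integrals appear in \cite{BMS}, and another finite-dimensional description of the jets of $F$ is given in \cite{JS}. A link between the assumption of \cite{BMP} and piecewise regularity was noticed by J\'o\'zwikowski \cite{Joz}. We do not claim that the quasi-normal curves form the smallest possible exceptional class.

\section{Variations of higher order}\label{sec:var}

This section fixes the notation and contains the tools for combining variations. We cut off the $f_i$ outside a neighborhood of $\gamma$, and we use coordinates $x\in\R^m$ centered at $\bar q$. By the variation formula \cite[Chapter 2]{AgS}, the smooth map $G(v)=F(u+v)$ is the end-point of the solution to
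\begin{equation}\label{ode}
\dot y=g^t_{v(t)}(y),\qquad y(0)=0.
\end{equation}
In particular $d_0G(v)=\int_0^1g^t_{v(t)}(0)\,dt$, so $\gamma$ is normal on $K$ if and only if $X_K\cap\ker(d_0G)\subset u^\perp$. We abbreviate iterated brackets as $[g_k,\dots,g_1]$ and we let
\[
D_n=\mathrm{span}\big\{[g^t_{j_k},\dots,g^t_{j_1}](0)\mid t\in I,\ k\leq n,\ j_1,\dots,j_k\in\{1,\dots,d\}\big\}.
\]
A nonzero covector generates an adjoint curve with the Goh conditions of order $n$ if and only if it annihilates $D_n$.

We shall use Cousin's lemma in this form: given $\eta:I\to(0,\infty)$, there is a finite partition of $I$ in which each interval has an end-point $t$ such that its length is less than $\eta(t)$.

\begin{lemma}\label{smooth}
A quasi-normal curve is piecewise smooth.
\end{lemma}

\begin{proof}
Let \eqref{normal} hold on $K$. For a smooth vector field $f$, the function $\varphi_f(t)=\mu((P_t^1)_*f)$ is Lipschitz and $\dot\varphi_f=\sum_iu_i\varphi_{[f_i,f]}$. Since $u_i=\varphi_{f_i}$ on $K$, by induction on $k$ all the $\varphi_f$ are in $C^k(K)$.
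\end{proof}

\begin{lemma}\label{sum}
Let $w_1,\dots,w_r$ be variations of order $h$ on pairwise disjoint intervals, with values $\xi_1,\dots,\xi_r$. For $\theta\in\R^r$, the curve $\sum_iw_i(\theta_i\e)$ is a variation of order $h$ with value $\sum_i\theta_i^h\xi_i$.
\end{lemma}

\begin{proof}
Let $v''$ be supported after $v'$, and let $\Phi$ be the flow of \eqref{ode} with control $v''$. We have $\Phi(0)=G(v'')$, and $d\Phi=\mathrm{Id}+O(\|v''\|)$ near $0$. Hence
\[
G(v'+v'')=\Phi(G(v'))=G(v')+G(v'')+O(\|v''\|\,|G(v')|),
\]
and the claim follows by induction on $r$.
\end{proof}

The next two lemmas allow us to cancel values, for odd and for even $h$ respectively. The first is akin to the dimension count in \cite[Theorem 6.3]{BMS}.

\begin{lemma}\label{odd}
Let $h\geq3$ be odd and $\xi_1,\dots,\xi_{2m+1}\in\R^m$. There exists $\theta\in\R^{2m+1}$ with $\sum\theta_i^h\xi_i=0$ and $\sum\theta_i>0$.
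\end{lemma}

\begin{proof}
The space $L=\{y\mid\sum y_i\xi_i=0\}$ has dimension at least $m+1$. Let $P$ be the set of the indices $i$ such that $y_i\not\equiv0$ on $L$, and pick $y\in L$ with $y_i\neq0$ for all $i\in P$. Suppose that $\sum y_i^{1/h}$ vanishes identically on $L$. Differentiating twice at $y$, we find that the nondegenerate quadratic form $\sum_{i\in P}y_i^{1/h-2}z_i^2$ vanishes on $L\subset\R^P$. Then $\dim L\leq|P|/2<m+1$, a contradiction. So this odd function is positive at some point of $L$, and we take $\theta_i=y_i^{1/h}$ there.
\end{proof}

Finitely many vectors \emph{positively span} a space $L$ if every element of $L$ is a combination of them with positive coefficients. Equivalently, no nonzero covector of $L$ is nonnegative on all of them. This property is stable under small perturbations in $L$.

\begin{lemma}\label{select}
Let $U\subset I$ be an interval and $L$ a finite-dimensional space. For every $K\subset U$ let $C(K)\subset L$ be a cone. Assume that, for every finite $T$, no nonzero covector of $L$ is nonnegative on all the $C(K)$ with $K\subset U\setminus T$. Then for every finite $T$ there are finitely many disjoint intervals $K_i\subset U\setminus T$ and vectors $\xi_i\in C(K_i)$ that positively span $L$.
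\end{lemma}

\begin{proof}
We use induction on $\dim L$, the case $L=0$ being trivial. Let $\Gamma_T$ be the closure of
\[
\{(t,\xi)\mid t\in K,\ \xi\in C(K),\ |\xi|=1,\text{ for some }K\subset U\setminus T\},
\]
and let $\Gamma=\bigcap_T\Gamma_T$. The compact sets $\Gamma_T$ decrease as $T$ grows, and each of them meets $\{\langle\lambda,\xi\rangle\leq0\}$, for any covector $\lambda$. The same is then true of $\Gamma$. Hence $0$ is in the convex hull of the projection of $\Gamma$ to $L$: there are $(t_j,\zeta_j)\in\Gamma$ and $c_j>0$ with $\sum c_j\zeta_j=0$. The $\zeta_j$ positively span a subspace $L'\neq0$.

We apply the inductive assumption in $L/L'$, adding the points $t_j$ to $T$. We obtain disjoint intervals $K_i$ and vectors $\xi_i\in C(K_i)$ that, together with the $\zeta_j$, positively span $L$. Now we replace the $\zeta_j$ one at a time. Since $(t_j,\zeta_j)\in\Gamma_{T'}$ for arbitrarily dense finite sets $T'\supset T$, we can approximate $\zeta_j$ by a vector in $C(K)$, where $K\subset U\setminus T$ lies in an arbitrarily small neighborhood of $t_j$. The intervals already chosen do not contain $t_j$, so $K$ can be taken disjoint from them.
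\end{proof}

\section{Iterated integrals on stable intervals}\label{sec:int}

In this section we study the range of a finite family of iterated integrals. We fix an integer $N\geq2$, a finite-dimensional space $V$, and $A\in L^2(I;\mathrm{Hom}(\R^d,V))$. The space
\[
V_K=\Big\{\int_KA(t)v(t)\,dt\ \Big|\ v\in X\Big\}
\]
is the smallest one containing the image of $A(t)$ for a.e. $t\in K$.

In the truncated tensor algebra $\bigoplus_{k=0}^NV^{\otimes k}$, let $\n(V_K)$ be the Lie algebra generated by $V_K$. It is graded, with dilations $\delta_\theta$ acting as $\theta^k$ in degree $k$, for $\theta\in\R$. For $v\in X$ we let
\[
S(v)=1+\sum_{k=1}^N\int_{0<t_1<\dots<t_k<1}A(t_1)v(t_1)\otimes\dots\otimes A(t_k)v(t_k)\,dt.
\]
We need three classical facts, see \cite[Chapter 7]{FV}.
\begin{itemize}
\item[(S1)] If $v\in X_K$, then $\log S(v)\in\n(V_K)$.
\item[(S2)] If $v''$ is supported after $v'$, then $S(v'+v'')=S(v')S(v'')$.
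\item[(S3)] If $V=\R^d$ and $A=\mathrm{Id}$, every element of $\n(\R^d)$ equals $\log S(c)$ for a bounded control $c$.
\end{itemize}
The map $\log S$ is a continuous polynomial, and $\log S(\theta v)=\delta_\theta\log S(v)$.

\begin{definition}
A control $v$ is \emph{regular on $K$} if $\log S:X_K\to\n(V_K)$ is a submersion at $v\chi_K$. An interval $K$ is \emph{stable}, with \emph{base} one of its end-points $t_0$, if $V_{K'}=V_K$ for every $K'\subset K$ containing $t_0$. Any $K'\subset K$ with $V_{K'}=V_K$ is called \emph{full}.
\end{definition}

By (S2) and homogeneity, we have:
\begin{itemize}
\item[(R)] If $v$ is regular on a full subinterval of $K$, then $\theta v$ is regular on $K$ for every $\theta\neq0$.
\end{itemize}
As $\dim V_K$ is monotone in $K$, all sufficiently short intervals with a given end-point $t_0$ are stable with base $t_0$. By Cousin's lemma, \emph{$I$ has a finite partition into stable intervals}. Moreover, if $K$ is stable with base $t_0$, every neighborhood of $t_0$ contains a full interval that avoids $t_0$. Hence it contains any number of disjoint full intervals.

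The following proof adapts Krener's accessibility argument \cite{Kre74}.

\begin{lemma}\label{exist}
Let $K$ be stable with base $t_0$. Every neighborhood of $t_0$ contains a full interval $K'\subset K\setminus\{t_0\}$ on which some control is regular.
\end{lemma}

\begin{proof}
Let $r=\dim\n(V_K)$, and choose disjoint full intervals $K_1<\dots<K_r$ close to $t_0$ and avoiding it. Let $\rho_i$ be the maximal rank of $S$ restricted to the controls supported in $K_1\cup\dots\cup K_i$, with $\rho_0=0$.

Assume that $\rho_i<r$. Then $S$ embeds an open piece of a $\rho_i$-dimensional affine space of such controls onto a submanifold $\Sigma$ of the group $\exp\n(V_K)$. The left-invariant fields determined by $V_K$ are bracket generating, so they are not all tangent to $\Sigma$. Thus there are $v$ in that piece and $a\in V_K$ such that $S(v)a$ is not tangent to $\Sigma$. Take $v'\in X_{K_{i+1}}$ with $\int Av'=a$. By (S2), the derivative of $S(v+sv')$ at $s=0$ is $S(v)a$, and so $\rho_{i+1}>\rho_i$.

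It follows that $\rho_r=r$, and we take for $K'$ the convex hull of the $K_i$.
\end{proof}

Now let $I_1,\dots,I_p$ be consecutive stable intervals with union $I'$. We define
\[
\n=\bigoplus_{j=1}^p\n(V_{I_j}),\qquad\Omega:X_{I'}\to\n,\qquad\Omega(v)=\big(\log S(v\chi_{I_j})\big)_{j=1,\dots,p}.
\]
A subscript denotes the degree, so $\n=\n_1\oplus\dots\oplus\n_N$ and $\Omega_1$ is a linear map onto $\n_1$. A control is \emph{regular} if it is regular on each $I_j$, that is, if $\Omega$ is a submersion at it. The image $\mc R\subset\n$ of the regular controls is open. Let $\mathfrak b\subset\n_N$ be the span of the brackets
\begin{equation}\label{beta}
[A(t)a_N,\dots,A(t)a_1]\in\n(V_{I_j}),
\end{equation}
where $a_1,\dots,a_N\in\R^d$, $1\leq j\leq p$, and $t$ is a Lebesgue point of $A$ in the interior of $I_j$.

\begin{proposition}\label{range}
The following statements hold.
\begin{itemize}
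\item[i)] Regular controls are dense in every $C^1$ submanifold of $X_{I'}$ of finite codimension.
\item[ii)] There is $\omega\in\mc R$ whose components of odd degree all vanish.
\item[iii)] $\mc R+\mathfrak b=\mc R$.
\end{itemize}
\end{proposition}

\begin{proof}
i) Regularity on $I_j$ is an open condition, so we can work with one $j$ at a time. Suppose that a nonempty submanifold $\mc M$ of codimension $c$ contains no control that is regular on $I_j$. By Lemma \ref{exist}, there are disjoint full intervals $K_0,\dots,K_c\subset I_j$, each carrying a regular control. By (R), no point of $\mc M$ is regular on $K_i$. A suitable Jacobian minor is therefore a nonzero continuous polynomial that depends only on $v\chi_{K_i}$ and vanishes on $\mc M$.

Let $p_0$ be such a polynomial for $i=0$, of minimal degree. It has a nonzero directional derivative, which by minimality does not vanish on all of $\mc M$. Passing to an open subset of $\mc M$, we may assume that $dp_0\neq0$ everywhere on $\mc M$. We repeat this for $i=1,\dots,c$. At a point of the final set, $dp_0,\dots,dp_c$ annihilate the tangent space. They are linearly independent because their supports are disjoint. This contradicts the codimension being $c$. Since the argument applies to any open subset of a submanifold, i) follows.

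ii) Fix $j$, and let $r$ be the dimension of the odd part of $\n(V_{I_j})$. Choose disjoint full intervals $K_0,\dots,K_r\subset I_j$ and controls $v_i\in X_{K_i}$ regular on $K_i$. The odd part of $\log S(\sum\theta_iv_i)$ is a continuous odd function of $\theta\in\mathbb S^r$. By the Borsuk--Ulam theorem it has a zero. Some $\theta_i$ is nonzero there, so $\sum\theta_iv_i$ is regular on $I_j$ by (R). We do this for every $j$.

iii) It suffices to add one bracket $\beta$ as in \eqref{beta}, and we can assume that $p=1$. Let $c$ be given by (S3) for $[a_N,\dots,a_1]$, and set
\[
c_s(\tau)=s^{-1}c\big((\tau-t)/s\big)\chi_{[t,t+s]}(\tau).
\]
As $s\to0^+$ we have $A(t+s\,\cdot)c\to A(t)c$ in $L^1(I;V)$. A change of variables then gives $S(c_s)\to\exp\beta$, which is central.

Let $v$ be regular, and let $H\subset X_{I'}$ be a finite-dimensional space such that $z\mapsto\Omega(v+z)$, $z\in H$, is a local diffeomorphism at $0$. Define
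\[
\Theta_s(z)=\Omega\big((v+z)(1-\chi_{[t,t+s]})+c_s\big),\qquad z\in H.
\]
By (S2), $\Theta_s(z)\to\Omega(v+z)+\beta$ as $s\to0^+$. These are polynomials in $z$ of bounded degree, so the convergence is in $C^1_{\mathrm{loc}}$. By the inverse function theorem, for small $s$ the map $\Theta_s$ takes the value $\Omega(v)+\beta$ at a point where its differential is invertible. The corresponding control is regular.
\end{proof}

\section{A finite-dimensional expansion of the end-point map}\label{sec:exp}

We now choose $A$ so that $\Omega$ records both the Taylor polynomial of $G$ and the differential of the energy. Let $\mc P$ be the space of polynomial vector fields on $\R^m$ of degree at most $N$, and let $\hat g_a^t\in\mc P$ be the Taylor polynomial of $g_a^t$ at $0$. Given $z_1,\dots,z_s\in X$, we set $V=\mc P\times\R\times\R^s$ and
\begin{equation}\label{A}
A(t)a=\big(\hat g_a^t,\ u(t)\cdot a,\ z_1(t)\cdot a,\dots,z_s(t)\cdot a\big).
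\end{equation}
We take $s=0$ unless otherwise stated. With $I_1,\dots,I_p$ as in Section \ref{sec:int}, there is a linear functional $\ell$ on $\n$, depending only on the component of degree $1$, such that
\[
\ell(\Omega(v))=\langle u,v\rangle=d_uJ(v),\qquad v\in X_{I'}.
\]

Let $\pi$ be the linear map sending $y_1\otimes\dots\otimes y_k$ to the differential operator $Y_1\circ\dots\circ Y_k$, where $Y_i$ is the $\mc P$-component of $y_i\in V$, and sending $1$ to the identity. It maps brackets of length at most $N$ to the corresponding brackets of vector fields. We define the polynomial map $\Psi:\n\to\R^m$ by
\[
\Psi(\omega^1,\dots,\omega^p)=\big(\pi(\exp\omega^1\cdots\exp\omega^p)\,x\big)(0),
\]
where $x$ is the vector of coordinate functions. Then $\Psi(0)=0$ and $d_0\Psi(\omega)=\sum_j\pi(\omega^j)(0)$. Finally, let
\[
\mathfrak c=\n_1\oplus\dots\oplus\n_{N-1}\oplus\mathfrak b.
\]

\begin{lemma}\label{expansion}
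For $v\in X_{I'}$ we have
\begin{equation}\label{model}
G(v)=\Psi(\Omega(v))+O(\|v\|^{N+1}),\qquad d_0G(v)=d_0\Psi(\Omega_1(v)).
\end{equation}
Moreover, $[g^t_{j_k},\dots,g^t_{j_1}](0)\in d_0\Psi(\mathfrak c\cap\n_k)$ for all $t\in I'$ and $k\leq N$.
\end{lemma}

\begin{proof}
Iterating the integral form of \eqref{ode}, we obtain
\[
G(v)=\sum_{k=1}^N\int_{0<t_1<\dots<t_k<1}\big(g^{t_1}_{v(t_1)}\circ\dots\circ g^{t_k}_{v(t_k)}\,x\big)(0)\,dt+O(\|v\|^{N+1}).
\]
The integrands do not change when $g$ is replaced with $\hat g$. The sum is therefore $(\pi(S(v))x)(0)$, which is $\Psi(\Omega(v))$ by (S2). This proves \eqref{model}. The last claim holds at Lebesgue points of $A$ by the formula for $d_0\Psi$, and at all $t\in I'$ by continuity.
\end{proof}

\begin{definition}
A \emph{regular model} with value $\xi$ is a smooth curve $\e\mapsto\omega(\e)\in\n$ such that $\omega(0)\in\mc R$ and $\Psi(\delta_\e\omega(\e))=\e^N\xi+O(\e^{N+1})$.
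\end{definition}

If $w$ is a variation of order $N$ on $I'$ with a regular direction, then $\omega(\e)=\Omega(w(\e)/\e)$ is a regular model, by \eqref{model}. Conversely, a regular model produces many variations.

\begin{proposition}\label{deform}
Let $\omega$ be a regular model with value $\xi$, and let $\beta^0\in\mathfrak c$. There is a smooth family $w(\e,\beta)\in X_{I'}$, defined for $(\e,\beta)$ near $(0,\beta^0)$ in $\R\times\mathfrak c$, such that $w(0,\beta)=0$ and
\begin{align}
G(w(\e,\beta))&=\e^N\big(\xi+d_0\Psi(\beta)\big)+O(\e^{N+1}),\label{def1}\\
\langle u,w(\e,\beta)\rangle&=\e\,\ell(\omega(\e))+\e^N\ell(\beta).\label{def2}
\end{align}
The direction $\partial_\e w(0,\beta^0)$ can be chosen to depend only on $\omega(0)$ and $\beta^0$.
\end{proposition}

\begin{proof}
By Proposition \ref{range} iii), the point $\omega(0)+\beta_N^0$ is in $\mc R$. So $\Omega$ has a smooth right inverse $\sigma$ near this point. We let
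\[
w(\e,\beta)=\e\,\sigma\Big(\omega(\e)+\sum_{k=1}^N\e^{N-k}\beta_k\Big).
\]
By homogeneity, $\Omega(w(\e,\beta))=\delta_\e\omega(\e)+\e^N\beta$, and \eqref{def2} follows. Since $\delta_\e\omega(\e)=O(\e)$, formula \eqref{def1} follows from \eqref{model}.
\end{proof}

\section{A non-minimality criterion}\label{sec:open}

The result of this section takes the place of an open mapping theorem for the extended map $(F,J)$. Here $I_1,\dots,I_p$ is a partition of $I$.

\begin{theorem}\label{crit}
Assume that $D_N=\R^m$ and that there is a regular model $\omega$. Then $\gamma$ is not length-minimizing in each of the following cases:
\begin{itemize}
\item[a)] $\ell(\omega(0))\neq0$;
\item[b)] $\gamma$ is not quasi-normal;
\item[c)] $N=3$, $\omega_1(0)=0$, and $\gamma$ is not normal on $I$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\xi$ be the value of $\omega$. By Lemma \ref{expansion}, $d_0\Psi$ maps $\mathfrak c$ onto $\R^m$. Choose $\beta^0\in\mathfrak c$ with $\xi+d_0\Psi(\beta^0)=0$, and let $w$ be given by Proposition \ref{deform}. By \eqref{def1}, the map $\e^{-N}G(w(\e,\beta))$ extends smoothly to $\e=0$. At $(0,\beta^0)$ it vanishes and is a submersion in $\beta$. The implicit function theorem gives a smooth curve $\beta(\e)$, with $\beta(0)=\beta^0$, such that $\tilde w(\e)=w(\e,\beta(\e))$ satisfies $F(u+\tilde w(\e))=\bar q$. By \eqref{def2},
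\begin{equation}\label{energy}
J(u+\tilde w(\e))-J(u)=\e\,\ell(\omega(\e))+\tfrac12\e^2\|v_0\|^2+O(|\e|^N+|\e|^3),
\end{equation}
where $v_0=\partial_\e w(0,\beta^0)$ depends only on $\omega(0)$ and $\xi$.

a) The right-hand side of \eqref{energy} is negative for small $\e$ of the appropriate sign.

b) Suppose that, on each $V_{I_j}$, the second component in \eqref{A} vanishes whenever the $\mc P$-component does. Then it is a linear function $\mu_j$ of the $\mc P$-component, so $u_i(t)=\mu_j(\hat g_i^t)$ a.e. on $I_j$, and $\gamma$ is quasi-normal. As this is excluded, there is $\zeta\in\n_1$ whose $\mc P$-components vanish and such that $\ell(\zeta)\neq0$. The map $\Psi$ is invariant under translations by multiples of $\zeta$, and $\mc R$ is open. Hence, for small $\tau\neq0$, the curve $\omega(\e)+\tau\zeta$ is a regular model satisfying a).

c) There is $v_*\in\ker(d_0G)$ with $\langle u,v_*\rangle=-1$. For $\tau>0$ let
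\[
\omega^\tau(\e)=\omega(\e)+\tau\e\,\Omega_1(v_*).
\]
We have $\delta_\e\omega(\e)=O(\e^2)$ and $d_0\Psi(\Omega_1(v_*))=0$. Therefore
\[
\Psi(\delta_\e\omega^\tau(\e))=\Psi(\delta_\e\omega(\e))+O(\e^4).
\]
Thus $\omega^\tau$ is a regular model with the same initial point and the same value as $\omega$, and it has the same $v_0$. For $\omega^\tau$, the right-hand side of \eqref{energy} is $(C-\tau)\e^2+O(\e^3)$, with $C$ independent of $\tau$. We conclude by taking $\tau>C$.
\end{proof}

\section{Goh conditions up to the first one-sided order}\label{sec:one}

In this section we prove Theorem \ref{free}. If $h$ is odd, the change $\e\mapsto-\e$ shows that $C_h(K)=-C_h(K)$. So no interval is one-sided of odd order, and $\nu$ is even or infinite. The main step is the construction of variations of every order up to $\nu$.

\begin{proposition}\label{local}
Let $n$ be an integer with $2\leq n\leq\nu$, and let $t_0$ be an end-point of an interval $K_*$.
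\begin{itemize}
\item[a)] Assume that $\gamma$ is not normal on any subinterval of $K_*$ containing $t_0$. Then every neighborhood of $t_0$ contains an interval $K\subset K_*\setminus\{t_0\}$ carrying a variation of order $n$ whose direction $v$ satisfies $\langle u,v\rangle<0$.
\item[b)] Assume that $K_*$ is stable with base $t_0$. Then every neighborhood of $t_0$ contains a full interval $K\subset K_*\setminus\{t_0\}$ carrying a variation of order $n$ whose direction is regular on $K$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $U_\eta\subset K_*$ be the open interval of length $\eta$ with end-point $t_0$. We prove both claims by induction on the order $h\leq n$.

Let $h=2$. In case a), the linear map $v\mapsto(d_0G(v),\langle u,v\rangle)$ takes the value $(0,-1)$ on the controls supported in $\overline{U}_\eta$. Its range on these controls is finite-dimensional, so it is already attained on $X_K$ for some $K\subset U_\eta$. This gives the required variation $\e v$. In case b), Lemma \ref{exist} gives $m+1$ disjoint full intervals in $U_\eta$, each supporting a control $v_i$ that is regular on it. We choose $\theta\neq0$ with $\sum\theta_id_0G(v_i)=0$ and take $\e\sum\theta_iv_i$. Its direction is regular, by (R), on the convex hull of the intervals.

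Now let the claims hold for some $h<n$. It is enough to produce a variation of order $h$, with the required kind of direction, whose value is zero.

Let $h$ be odd. Take $2m+1$ variations $w_i$ of order $h$ as in the claim, on disjoint intervals of $U_\eta$, with directions $v_i$ and values $\xi_i$. In case a), rescale $\e$ in each of them so that $\langle u,v_i\rangle=-1$. With $\theta$ from Lemma \ref{odd}, the variation $\sum w_i(\theta_i\e)$ has value zero by Lemma \ref{sum}. Its direction is $v=\sum\theta_iv_i$. In case a) we have $\langle u,v\rangle<0$, and in case b) $v$ is regular by (R).

Let $h$ be even. Since $h<\nu$, for small $\eta$ no $K\subset U_\eta$ is one-sided of order $h$. The span $L$ of the cones $C_h(K)$, $K\subset U_\eta$, is monotone in $\eta$, and so it is constant for small $\eta$. Let $w_0$ be a variation of order $h$ as in the claim, on $K_0\subset U_\eta$, with value $\xi_0\in L$. Choose $U=U_{\eta'}$ disjoint from $K_0$. If $T$ is finite, a covector that is nonnegative on all the $C_h(K)$ with $K\subset U\setminus T$ vanishes on them. Then it vanishes on $L$, because $U\setminus T$ contains some $U_{\eta''}$.

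So Lemma \ref{select} applies. It gives variations $w_i$ of order $h$ on disjoint intervals of $U$, with directions $v_i$ and values $\xi_i$, and numbers $\theta_i$ such that $\xi_0+\sum\theta_i^h\xi_i=0$. As $h$ is even, we can choose the signs so that $\theta_i\langle u,v_i\rangle\leq0$. The variation $w_0(\e)+\sum w_i(\theta_i\e)$ has value zero, and its direction inherits the required property from that of $w_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Let $n\leq\nu$ be a finite even integer, $n\geq2$.

\emph{Step 1.} We claim that there are a covector $\lambda\neq0$ and a finite set $T$ such that
\begin{equation}\label{sign}
\lambda\geq0\quad\text{on }C_n(K),\qquad\text{for all }K\subset I\setminus T.
\end{equation}
Since $\gamma$ is not piecewise normal, Cousin's lemma gives $K_*$ and $t_0$ as in Proposition \ref{local} a). Suppose that the claim is false. By Lemma \ref{select}, there are variations $w_1,\dots,w_r$ of order $n$, on disjoint intervals avoiding $t_0$, whose values $\xi_i$ positively span $\R^m$. Replacing $\e$ with $-\e$ where needed, we may assume that their directions satisfy $\langle u,v_i\rangle\leq0$. Proposition \ref{local} a) gives a variation $w_0$ of order $n$, on an interval disjoint from the previous ones, with value $\xi_0$ and with $\langle u,v_0\rangle<0$. Let
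\[
w(\e,\theta)=w_0(\e)+\sum_{i=1}^rw_i(\theta_i\e).
\]
By Lemma \ref{sum}, the map $\e^{-n}G(w(\e,\theta))$ extends smoothly to $\e=0$, where it equals $\xi_0+\sum\theta_i^n\xi_i$. This vanishes at some $\theta^0$ with positive entries, and it is a submersion there. The implicit function theorem gives $\theta(\e)$ with $\theta(0)=\theta^0$ and $G(w(\e,\theta(\e)))=0$. Along this curve, the derivative of the energy at $\e=0$ is $\langle u,v_0+\sum\theta_i^0v_i\rangle<0$. This contradicts minimality.

\emph{Step 2.} We show that \eqref{sign} implies that $\lambda$ annihilates $D_n$. Let $t_0\in(0,1)\setminus T$. We use Section \ref{sec:exp} with $N=n$ and $p=1$, where $I_1=I'$ is a stable interval with base $t_0$, disjoint from $T$. Proposition \ref{local} b) gives a variation of order $n$ on $I'$ with a regular direction, and hence a regular model with some value $\xi$. By Proposition \ref{deform},
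\[
\xi+d_0\Psi(\mathfrak c)\subset C_n(I').
\]
The covector $\lambda$ is nonnegative on this affine space, so it vanishes on $d_0\Psi(\mathfrak c)$. By Lemma \ref{expansion}, it annihilates the brackets of length at most $n$ at time $t_0$. By continuity, this holds at all times.

If $\nu$ were infinite, we would have $D_n\neq\R^m$ for all $n$, against H\"ormander's condition. So $\nu$ is finite, and we take $n=\nu$.
\end{proof}

\section{Goh conditions of order $n$ in arbitrary corank}\label{sec:goh}

We are ready to prove the first two theorems. In this section $I_1,\dots,I_p$ is a partition of $I$ into stable intervals.

\begin{proof}[Proof of Theorem \ref{curved}]
Let $N=n$. By Proposition \ref{range} i), $\mc M$ contains a regular control $v$. If $\mc M\not\subset u^\perp$, we can also arrange that $\langle u,v\rangle\neq0$. A variation of order $n$ with direction $v$ gives a regular model with $\ell(\omega(0))=\langle u,v\rangle$. By Theorem \ref{crit}, case a) or b), we have $D_n\neq\R^m$.
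\end{proof}

From now on we assume that $\dom(\mc D_u^nF)$ has finite codimension, with $E$ and $W$ as in the Introduction. Let $Y$ be a complement of $\im(d_0G)$ in $\R^m$. The implicit function theorem gives a smooth map $\rho$, from a neighborhood of $0$ in $\ker(d_0G)$ to $E$, such that
\begin{equation}\label{rho}
G(v+\rho(v))\in Y,\qquad\rho(v)=O(\|v\|^2).
\end{equation}
If $v\in\ker(d_0G)$, $c(\e)\in E$ tends to $0$, and $G(\e v+c(\e))=O(\e^n)$, then $c(\e)=\rho(\e v)+O(\e^n)$. Hence $v$ is the first component of an element of $\dom(\mc D_u^nF)$ if and only if
\begin{equation}\label{flat}
G(\e v+\rho(\e v))=O(\e^n).
\end{equation}
This is a closed condition on $v$. We may thus assume that $W$ is closed, say $W=\{z_1,\dots,z_s\}^\perp$.

We use these $z_i$ in \eqref{A}, with any $N\geq n$. Then $\ker\Omega_1\subset W$. Let $\n'=\n_2\oplus\dots\oplus\n_N$. By \eqref{model}, $d_0\Psi\circ\Omega_1$ maps $E$ isomorphically onto $\im(d_0G)$. So there is a smooth map $r$, from a neighborhood of $0$ in $\n'$ to $E$, with $r(0)=0$ and
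\[
\phi(\omega):=\Psi\big(\Omega_1(r(\omega))+\omega\big)\in Y.
\]

\begin{lemma}\label{order}
For every $\omega\in\n'$ we have $\phi(\delta_\e\omega)=O(\e^n)$. Moreover, $d_0\Psi(\n_k)\subset\im(d_0G)$ for all $k<n$.
\end{lemma}

\begin{proof}
Consider the Taylor expansion $\sum_k\e^k\phi_k(\omega)$ of $\phi(\delta_\e\omega)$, whose coefficients are polynomials on $\n'$. Suppose that the first nonzero coefficient $\phi_k$ has $k<n$.

The set $\mc R\cap\n'$ is open in $\n'$, and it is nonempty by Proposition \ref{range} ii). Let $\omega=\Omega(v)$ be one of its points. Then $\Omega_1(v)=0$, so $v\in W$. With $c(\e)=\rho(\e v)$, we have
\[
\Omega(\e v+c(\e))=\Omega_1(c(\e))+\delta_\e\omega(\e),
\]
where $\omega(\e)$ is the $\n'$-component of $\Omega(v+c(\e)/\e)$ and tends to $\omega$. By \eqref{flat} and \eqref{model}, $\Psi$ is $O(\e^n)$ at this point. By the definition of $r$, it follows that $c(\e)=r(\delta_\e\omega(\e))+O(\e^n)$, and then that $\phi(\delta_\e\omega(\e))=O(\e^n)$. Dividing by $\e^k$ and letting $\e\to0$, we get $\phi_k(\omega)=0$. So the polynomial $\phi_k$ vanishes on a nonempty open set, a contradiction.

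If $\omega\in\n_k$ with $2\leq k<n$, then $\phi(\e^k\omega)=O(\e^n)$, and thus $d_0\phi(\omega)=0$. This means that $d_0\Psi(\omega)=-d_0G(d_0r(\omega))$. The case $k=1$ follows from \eqref{model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{expansion} and \ref{order} give $D_{n-1}\subset\im(d_0G)$, which is part iii).

Let $n^*=2\lceil n/2\rceil$ and $N\in\{n,n^*\}$. Take $\omega\in\mc R$ with no components of odd degree, as in Proposition \ref{range} ii). The function $\e\mapsto\phi(\delta_\e\omega)$ is even, so Lemma \ref{order} improves to
\[
\phi(\delta_\e\omega)=O(\e^{n^*}).
\]
Since $r(\delta_\e\omega)=O(\e^2)$, the curve
\[
\omega(\e)=\omega+\e^{-1}\Omega_1(r(\delta_\e\omega))
\]
is smooth, with $\omega(0)=\omega$ and $\Psi(\delta_\e\omega(\e))=\phi(\delta_\e\omega)$. It is therefore a regular model with $\omega_1(0)=0$.

If $\gamma$ is not quasi-normal, Theorem \ref{crit} b) with $N=n^*$ gives $D_{n^*}\neq\R^m$. This is the first case of i). If $n=3$, Theorem \ref{crit} c) with $N=3$ gives $D_3\neq\R^m$. If $W\not\subset u^\perp$, Theorem \ref{curved} applies with $\mc M=W$. This proves ii).

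It remains to treat a curve of constant corank that is not piecewise normal. Let $K\subset I_j$ and $h<n$. We claim that $C_h(K)=\im(d_0G)$. The inclusion $\supset$ follows from $d_0G(X_K)=\im(d_0G)$, using the variations $\e^hv$. Conversely, let $w$ be a variation of order $h$ on $K$ with value $\xi$, and consider the vector field $Q_\e=\pi(\log S(w(\e)))$. Its part of degree $k$ is $O(\e^k)$, so Lemma \ref{order} gives
\[
Q_\e(0)\in\im(d_0G)+O(\e^n).
\]
On the other hand, $(Q_\e^ix)(0)$ is the derivative of $Q_\e^{i-1}x$ at $0$ along $Q_\e(0)$. By \eqref{model},
\[
G(w(\e))=\sum_{i=1}^N\frac{(Q_\e^ix)(0)}{i!}+O(\e^{N+1})=\big(\mathrm{Id}+O(\e)\big)Q_\e(0)+O(\e^{N+1}).
\]
Hence $\e^{-h}Q_\e(0)\to\xi$, and $\xi\in\im(d_0G)$. The claim is proved.

A linear space is not one-sided, so $\nu\geq n$. By Theorem \ref{free}, $\nu$ is even, hence $\nu\geq n^*$, and some adjoint curve satisfies the Goh conditions of order $\nu$.
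\end{proof}

\section{Two examples of singular minimizers}\label{sec:ex}

Both examples are defined on $M=\{x\in\R^5\mid|x_2|<1\}$, with an orthonormal frame $f_1,f_2,f_3$ and with $q=0$. In this section, subscripts of controls denote their coordinates, and $y(t)=\int_0^tv_2$.

Let $n\geq4$ and $\kappa=1/100$. Choose nonzero smooth functions $a,b,c$ on $\R$, with supports in $(0,\frac15)$, $(\frac45,1)$, $(\frac25,\frac35)$ respectively, such that $|a|\leq\kappa$, $|c|\leq10$, and $\int c=1$. Consider the frame
\begin{equation}\label{frame1}
\begin{aligned}
f_1&=\big(1-a(x_1)x_2\big)\partial_1+\big(a(x_1)+b(x_1)\big)x_2\,\partial_4+c(x_1)x_4^2\,\partial_5,\\
f_2&=\partial_2,\qquad f_3=\partial_3+x_2^n\,\partial_4+\kappa x_2^{n-1}\partial_5,
\end{aligned}
\end{equation}
and the curve $\gamma(t)=(t,0,0,0,0)$, with control $u=(1,0,0)$.

\begin{theorem}\label{counter}
The frame \eqref{frame1} satisfies H\"ormander's condition, and:
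\begin{itemize}
\item[i)] $\gamma$ is a strictly singular length-minimizing curve of corank $1$;
\item[ii)] $\dom(\mc D_u^nF)$ has finite codimension for every complement $E\subset u^\perp$ and, when $n=4$, for every complement $E$;
\item[iii)] every adjoint curve violates \eqref{goh} with $k=n$, at every $t\in I$.
\end{itemize}
\end{theorem}

\begin{proof}
H\"ormander's condition follows from
\[
\ad_{f_2}^{n-1}f_3=n!\,x_2\,\partial_4+\kappa(n-1)!\,\partial_5,\qquad\ad_{f_2}^nf_3=n!\,\partial_4.
\]
The differential of the end-point map is
\[
d_uF(v)=\Big(\int v_1-\int ay,\ y(1),\ \int v_3,\ \int(a+b)y,\ 0\Big).
\]
The five functionals $\int v_1$, $\int ay$, $\int by$, $y(1)$, $\int v_3$ are linearly independent. So the corank is $1$, and $\ker(d_uF)\not\subset u^\perp$. Thus $\gamma$ is not normal, and complements $E\subset u^\perp$ exist. The frame does not depend on $x_5$, so $\langle\lambda(t),\partial_5\rangle$ is a nonzero constant for every adjoint curve. Claim iii) follows, since $\ad_{f_2}^{n-1}f_3$ has length $n$.

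Let $x(t)$ be the curve with control $u+v$, and set
\[
\alpha=\int_0^1a(x_1)x_2(1+v_1)\,dt.
\]
We have $|x_2|\leq\|v\|$ and
\begin{equation}\label{x1}
x_1(1)=1+\langle u,v\rangle-\alpha.
\end{equation}
Assume that $\|v\|\leq2\kappa$. Then $|x_1(t)-t|<1/20$. Hence $a(x_1)$, $c(x_1)$, $b(x_1)$ vanish outside $[0,\frac14]$, $[\frac14,\frac34]$, $[\frac34,1]$ respectively. On $[\frac14,\frac34]$ we have $\dot x_1=1+v_1$ and $|x_4-\alpha|\leq\|v\|^{n+1}$. It follows that $\int c(x_1)(1+v_1)=1$, and that
\begin{equation}\label{x5}
|x_5(1)-\alpha^2|\leq20\big(2|\alpha|\,\|v\|^{n+1}+\|v\|^{2n+2}\big)+\kappa\|v\|^n.
\end{equation}

To prove minimality, suppose that $F(u+v)=F(u)$ and $\|u+v\|\leq1$. By \eqref{x1} we have $\langle u,v\rangle=\alpha$, and so $\|v\|^2\leq2|\alpha|$. Also $|\alpha|\leq\kappa\|v\|$, which gives $\|v\|\leq2\kappa$. As $n\geq4$, we deduce that
\[
\|v\|^n\leq4\alpha^2,\qquad\|v\|^{n+1}\leq|\alpha|/1000.
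\]
The right-hand side of \eqref{x5} is then at most $\alpha^2/2$. Since $x_5(1)=0$, we get $\alpha=0$ and $v=0$. This completes the proof of i).

Let $W=\ker(d_uF)\cap u^\perp$ and $v\in W$. Let $\rho$ be as in \eqref{rho}, with $Y$ the $x_5$-axis. For the control $u+\e v+\rho(\e v)$, the first four coordinates of the end-point are those of $F(u)$. By \eqref{x1}, $\alpha=\langle u,\rho(\e v)\rangle$. This is $O(\e^2)$ for any $E$, and it is zero if $E\subset u^\perp$. By \eqref{x5}, we have $x_5(1)=O(\e^4)$ in the first case and $x_5(1)=O(\e^n)$ in the second. In view of \eqref{flat}, this proves ii).
\end{proof}

\begin{remark}
In \cite[Section 6]{BMS}, the intrinsic differentials of $(F,J)$ are identified with restrictions of those of $F$. The example shows why this fails from the fourth order on. To keep $J$ constant along a variation with direction $v\perp u$, one needs a correction of size $\e^2\|v\|^2$. The Hessian of $F$ acts on this correction and produces a term of size $\e^4\|v\|^4$. In \eqref{x5} this term comes from $\alpha^2$, and it dominates the contribution of the brackets of length $n$.
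\end{remark}

The second example adds two coordinates to a variant of the example of Liu and Sussmann \cite{LS95}; see also \cite[Section 10]{BMS}. For even $n\geq4$, let
\begin{equation}\label{frame2}
f_1=(1-x_2)\partial_1+x_2^n\,\partial_4,\qquad f_2=\partial_2,\qquad f_3=\partial_3+x_2^{n-1}\partial_5,
\end{equation}
and let $\gamma(t)=(\tau t,0,0,0,0)$, with $0<\tau<1/(n+1)$.

\begin{theorem}\label{sharp}
For the frame \eqref{frame2}, $\gamma$ is a length-minimizing curve of constant corank $2$ with no normal subarc. The domains of $\mc D_u^{n-1}F$ and $\mc D_u^nF$ have finite codimension. No adjoint curve satisfies the Goh conditions of order $n+1$, and some adjoint curve violates those of order $n$.
\end{theorem}

\begin{proof}
We have $\ad_{f_2}^{n-1}f_3=(n-1)!\,\partial_5$ and $\ad_{f_2}^nf_1=n!\,\partial_4$, so H\"ormander's condition holds. The formula
\[
d_uF(v)=\Big(\int v_1-\tau\int y,\ y(1),\ \int v_3,\ 0,\ 0\Big)
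\]
and its analogue on subintervals show that every subarc has corank $2$ and is not normal. The last two coordinates of $F(u+v)$ are $O(\|v\|^n)$, so \eqref{flat} holds on all of $\ker(d_uF)$. The adjoint curves are the nonzero constant combinations of $dx_4$ and $dx_5$. The two brackets above have lengths $n$ and $n+1$, and the claims on the Goh conditions follow.

Let $x:[0,\tau]\to M$ be a horizontal curve with the same end-points as $\gamma$ and with control $w$, $|w|\leq1$. Let $B=\max|x_2|$. From $x_1(\tau)=\tau$ we get
\[
\int_0^\tau(1-w_1)=-\int_0^\tau x_2w_1\leq\tau B.
\]
The function $x_2$ is $1$-Lipschitz with $x_2(0)=0$, and $x_4(\tau)=0$. Therefore
\[
\frac{B^{n+1}}{n+1}\leq\int_0^\tau x_2^n=\int_0^\tau x_2^n(1-w_1)\leq\tau B^{n+1}.
\]
So $B=0$ and $w_1=1$ a.e., and the curve has length $\tau$.
\end{proof}

\end{document}
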